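\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}
\newcommand{\Sg}{\mathbb{S}_g}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\cost}{cost}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\begin{document}
\title[Sparse random graphs and surfaces of linear genus]{The genus of sparse random graphs and the evolution of graphs on surfaces of linear genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the second-order term of the genus of a sparse random graph. A random graph with $m$ edges and prescribed degrees $d_1,\dots,d_n\ge2$ with exponential tails has genus
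$\frac12(m-n)-\big(\sum_v\log (d_v-1)!+o(n)\big)/(2\log n)$ with high probability. In particular, almost all cubic graphs with $2n$ vertices have genus $n/2-(1+o(1))n/\log_2n$. We also find the order of the giant component of a uniform random graph with $n$ vertices, a linear number $m$ of edges and genus at most $g$, for every limiting value of $g/n$. For linear genus we show that the second phase transition of random planar graphs persists, and that it takes place at $m=n+2g+(\tau_0+o(1))n/\log n$ for an explicit constant $\tau_0$. We count the embeddable graphs up to and throughout this window, within a factor $e^{o(n)}$.
\end{abstract}
\maketitle

\section{Introduction}

Random graphs on a \emph{fixed} surface are by now well understood. Gim\'enez and Noy \cite{GN} counted labelled planar graphs, and Chapuy et al.\ \cite{CFGMN} and Bender and Gao \cite{BG} extended the count to the orientable surface $\Sg$ of genus $g$. The structure of sparse graphs is governed by \emph{cubic} graphs. These were counted by Bodirsky et al.\ \cite{BKLM} on the sphere and by Fang, Kang, Mo{\ss}hammer, and Spr\"ussel \cite{FKMS} on $\Sg$.

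A main purpose of the latter count was to study the class $\cS_g(n,m)$ of simple graphs with vertex set $[n]$, $m$ edges and genus at most $g$, and its uniformly random element $S_g(n,m)$. Kang and {\L}uczak \cite{KL} for $g=0$, and Kang, Mo{\ss}hammer, and Spr\"ussel \cite{KMS} for fixed $g$, found two phase transitions. A giant component emerges at $m\sim n/2$, and at $m\sim n$ it absorbs almost all vertices. The Erd\H{o}s--R\'enyi graph $G(n,m)$ has no such second transition.

Two further problems are singled out in \cite{KMS}: the typical genus of $G(n,m)$, and the evolution of $S_g(n,m)$ when $g$ grows with $n$. On the first, Archdeacon and Grable \cite{AG} and R\"odl and Thomas \cite{RT} treated dense graphs, and Dowden, Kang, and Krivelevich \cite{DKK} found the leading term for sparse ones. For $m=\Theta(n)$ that term is half the cycle rank, because every embedding has $o(n)$ faces. It therefore does not distinguish the best embedding from the worst. On the second problem, the extended abstract \cite{DKMS} deals with $g=o(n)$, where both transitions persist. McDiarmid and Saller \cite{MS,MS2} studied growing genus without prescribing the number of edges. In this paper we address both problems for $m=\Theta(n)$, including the range $g=\Theta(n)$ in which the planar and the Erd\H{o}s--R\'enyi behaviour meet.

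\subsection{Main results}

We write $\gamma(G)$ for the genus of a graph $G$, $\kappa(G)$ for its number of components and $L(G)$ for the order of its largest component. `Whp' means with probability tending to one as $n\to\infty$.

Our first result determines how many faces an embedding of minimum genus has.

\begin{thm}\label{main1}
Let $d_1,\dots,d_n\ge2$ be integers with sum $2m$ such that
\begin{equation}\label{tails}
\textstyle\sum_v e^{ad_v}=O(n)\quad\text{for some fixed }a>0.
\end{equation}
Let $G$ be a uniformly random simple graph with these degrees. Then whp
\[
\gamma(G)=\frac{m-n}{2}-\frac{\sum_v\log (d_v-1)!+o(n)}{2\log n}.
\]
\end{thm}

For $\lambda\ge1$ define $\lambda_*\in(0,1]$ by $\lambda_*e^{-\lambda_*}=\lambda e^{-\lambda}$. Given $\mu>1/2$, put
\[
\beta(\lambda)=\frac{2\mu-\lambda_*}{\lambda},\qquad
\vartheta(\lambda)=\beta(\lambda)\,\frac{\lambda+\lambda_*-2}{4},\qquad
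\theta^*(\mu)=\vartheta(2\mu).
\]
By Lemma~\ref{conj}, $\vartheta$ is an increasing bijection from $[1,2\mu]$ to $[0,\theta^*(\mu)]$. Let
\[
\mathcal E(c)=\sum_{j\ge3}\frac{c^j}{j!}\log (j-1)!\,.
\]

\begin{coro}\label{main2}
\begin{enumerate}
\item Let $g=n/2-(t+o(1))n/\log_2n$. The proportion of labelled cubic graphs with $2n$ vertices that are embeddable on $\Sg$ is $1-o(1)$ if $t<1$, and $4^{-(t-1)n+o(n)}$ if $t\ge1$.
\item Let $m/n\to\mu>1/2$ and $c=2\mu-(2\mu)_*$. Then whp
\[
\gamma(G(n,m))=\theta^*(m/n)\,n-\big(e^{-c}\mathcal E(c)+o(1)\big)\frac{n}{2\log n}.
\]
\end{enumerate}
\end{coro}

The next result gives the order of the giant component for all values of the genus.

\begin{thm}\label{main3}
Let $m/n\to\mu\in(1/2,\infty)$ and $g/n\to\theta\in[0,\infty]$, and suppose that $\cS_g(n,m)\neq\emptyset$. Then $L(S_g(n,m))/n$ converges in probability to
\begin{enumerate}
\item $\beta(2\mu)$, as in $G(n,m)$, if $\theta>\theta^*(\mu)$;
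\item $\beta=\beta(\lambda)$, where $\vartheta(\lambda)=\theta$, if $(\mu-1)/2<\theta\le\theta^*(\mu)$;
\item $1$, if $\theta\le(\mu-1)/2$.
\end{enumerate}
In case \textup{(ii)} we have $\beta<1$ and $|\cS_g(n,m)|=n^me^{\Psi(\theta)n+o(n)}$, where
\[
\Psi(\theta)=\lambda-\log\lambda-\mu+(1-\mu+2\theta)\log\frac{\lambda_*}{1-\beta}+2\theta\log\frac{\beta}{\lambda-\lambda_*}.
\]
\end{thm}

Terms with a vanishing prefactor are read as zero. For $\theta=0$ the limit is $\min\{2\mu-1,1\}$, in agreement with \cite{KL,KMS}. In general the second phase transition lies at $m\sim n+2g$. Our last result locates it precisely and describes the critical window.

Let $\mu>1$ and $s\in[0,1]$. Put $F_s(z)=\sum_{j\ge2}((j-1)!)^sz^j/j!$ and let $z$ be the unique positive solution of
\begin{equation}\label{zeq}
\Big(1-\frac{z}{F_s'(z)}\Big)\Big(\frac{zF_s'(z)}{F_s(z)}-2\Big)=2\mu-2 .
\end{equation}
With $p_0=z/F_s'(z)$, define
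\[
\Lambda(s)=(\mu-1)\log\frac{2(\mu-p_0)}{z^2}-\log p_0+p_0-\mu .
\]

\begin{thm}\label{main4}
Let $g/n\to\theta\in(0,\infty)$, $\mu=1+2\theta$, $\tau\in\mathbb R$, and
\[
m=n+2g+(\tau+o(1))\frac{n}{\log n}.
\]
Let $c>0$ satisfy $\frac c2\coth\frac c2=\mu$ and put $\tau_0=\mathcal E(c)/(e^c-1)$. Then
\[
|\cS_g(n,m)|=n^m\exp\Big(n\min_{0\le s\le1}\big(\Lambda(s)-s\tau\big)+o(n)\Big).
\]
Moreover, $G=S_g(n,m)$ whp satisfies
\[
\kappa(G)=\big(\max\{\tau_0-\tau,0\}+o(1)\big)\frac{n}{\log n},
\]
and $(n-L(G))/\kappa(G)$ is bounded in probability.
\end{thm}

Thus the number of vertices outside the giant component has order $n/\log n$ for $\tau<\tau_0$ and is $o(n/\log n)$ for $\tau\ge\tau_0$. We do not determine its exact order in the latter range.

\subsection{Proof techniques}

A graph with degrees $d_v$ has $R=\prod_v(d_v-1)!$ rotation systems. A first moment argument shows that whp none of them has more than $(\log R+o(n))/\log n$ faces. The difficulty is to reach this bound. It requires building faces one by one so that each face reduces the number of remaining rotation systems by a factor of only $n^{1+o(1)}$.

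We do this in two steps. The first is deterministic. However the earlier faces were chosen, a positive proportion of all pairs of half-edges can be joined by a facial path at this price, as long as exponentially many rotation systems remain. The price corresponds to the entropic time in the cutoff theorems of Ben-Hamou and Salez \cite{BS} and Bordenave, Caputo, and Salez \cite{BCS}, but here the walk depends on the graph in an arbitrary way. The second step closes such paths with $o(n)$ random edges. We switch these edges on one at a time and follow the optimum of a variational problem, in the spirit of the cavity and interpolation methods \cite{ASS,BGT}.

For Theorem~\ref{main3} we combine double counting, as in McDiarmid, Steger, and Welsh \cite{MSW}, with an enumeration of graphs by their number of components. The latter is close to the analysis of the random-cluster model by Bollob\'as, Grimmett, and Janson \cite{BGJ}. Theorem~\ref{main4} follows by optimising Theorem~\ref{main1} over the degree sequence of the core.

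Section~\ref{prelim} collects notation and known results. Theorem~\ref{main1} and Corollary~\ref{main2} are proved in Section~\ref{faces}, Theorem~\ref{main3} in Section~\ref{giant}, and Theorem~\ref{main4} in Section~\ref{window}.

\section{Preliminaries}\label{prelim}

\subsection{Rotation systems}

A multigraph consists of a set of half-edges, a partition of this set into vertices, and a fixed-point-free involution $\alpha$ whose orbits are the edges. We also call a half-edge $x$ a \emph{dart} and regard it as directed towards its \emph{head}, the vertex containing $\alpha(x)$. A \emph{rotation system} is a permutation $\sigma$ of the half-edges whose cycles are the vertices. Its \emph{faces} are the cycles of $\sigma\alpha$.

Let $\phi(G)$ be the largest number of faces of a rotation system of $G$. If $G$ has $n$ vertices, none of them isolated, and $m$ edges, then Euler's formula gives
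\begin{equation}\label{euler}
2\gamma(G)=m-n+2\kappa(G)-\phi(G).
\end{equation}
For every graph, $2\gamma(G)$ is at most the \emph{cycle rank} $m-n+\kappa(G)$. The genus is additive over components and blocks. Hence it does not increase when we delete an edge or add an edge between two components. See \cite{MT} for these facts. The \emph{core} of $G$ is its maximal subgraph of minimum degree at least two; it has the same genus as $G$.

\subsection{The configuration model}

Given degrees with even sum $N$, the \emph{configuration model} is the multigraph with a uniformly random $\alpha$. Every simple graph with these degrees arises from $\prod_vd_v!$ of the $(N-1)!!$ involutions. Under \eqref{tails}, the probability of obtaining a simple graph is bounded away from zero \cite{Jsimple}.

\begin{samepage}
A sequence of multigraphs $H=H_n$ with minimum degree at least two and $N=\Theta(n)$ darts is called \emph{sparse} if the following hold.
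\begin{itemize}
\item[(S1)] For every $\zeta>0$ there is $\xi>0$ such that, for large $n$, every subgraph with $t\le\xi n$ vertices has at most $(1+\zeta)t$ edges.
\item[(S2)] For every fixed $r$ and all but $o(n)$ darts $x$, the vertices within distance $r$ of the head of $x$ induce a tree.
\end{itemize}
\end{samepage}

\begin{lem}\label{sparse}
For degrees as in Theorem~\ref{main1}, the configuration model is whp sparse, and its expected number of components is $O(\log n)$.
\end{lem}

\begin{proof}
Property (S2) is standard, since $\sum_vd_v^2=O(n)$. For (S1), let $\zeta<1$, $t\le n/8$ and $r=\lfloor(1+\zeta)t\rfloor+1$. A set of $t$ vertices of total degree $D$ spans at least $r$ edges with probability at most
\[
\frac{D^{2r}}{r!\,N^r}\le\frac{(2r)!\,e^{aD}}{a^{2r}\,r!\,N^r}.
\]
By \eqref{tails}, the sum of $e^{aD}$ over all such sets is at most $(O(n))^t/t!$. So the expected number of offending sets is at most $C^t(t/n)^{\max\{1,\zeta t\}}$ for a constant $C$. For small $\xi$, the sum of these bounds over $t\le\xi n$ tends to zero.

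Now expose the edges one component at a time. As all degrees are at least two, a component can be completed only by matching its last two free half-edges to each other. Hence $\E\kappa\le\sum_{i\le N/2}1/(2i-1)$.
\end{proof}

\subsection{Counting results}

Let $U(z)=\sum_{j\ge1}j^{j-2}z^j/j!$ be the generating function of trees. If $z=Te^{-T}$ with $0<T\le1$, then $U(z)=T-T^2/2$ and $zU'(z)=T$.

\begin{prop}\label{known}
\begin{enumerate}
\item \textup{(Bender, Canfield, and McKay \cite{BCM})} If $\ell\ge-1$ and $\ell/n\to x<\infty$, then there are $n^{n+\ell}e^{\psi(x)n+o(n)}$ connected graphs on $[n]$ with $n+\ell$ edges, where
\[
\psi(x)=\inf_{c>0}\Big(\log\frac{2\sinh(c/2)}{c}-x\log c\Big).
\]
Here $\psi(0)=0$, and for $x>0$ the infimum is attained when $\frac c2\coth\frac c2=1+x$.
\item The number $\frac{n!}{k!}[z^n]U(z)^k$ of forests on $[n]$ with $k$ trees is at most $\frac{n!}{k!}U(z)^kz^{-n}$ for every $z=Te^{-T}$. This is sharp up to a factor $e^{o(n)}$ if $k/n\to1-T/2$.
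\item \textup{(Janson \cite[Theorem 11.4]{Jtrees})} If $n/k\to x<\infty$, then for each $j$ a uniformly random such forest whp has $(\pi_j+o(1))k$ trees of order $j$, where $(\pi_j)$ is a probability distribution with mean $\min\{x,2\}$.
\item \textup{(McDiarmid and Saller \cite{MS})} For an absolute constant $C$, there are at most $C^{n+2g}(2g)^{2g}$ unlabelled graphs with $n$ vertices and genus at most $g$.
\item \textup{(See \cite{Bol,DLP})} Let $\lambda=2m/n$ converge to a limit in $(1,\infty)$, and let $c=\lambda-\lambda_*$. Whp $G(n,m)$ has $\frac{\lambda_*}{\lambda}(1-\frac{\lambda_*}{2})n+o(n/\log n)$ components, the largest has order $(1-\frac{\lambda_*}{\lambda}+o(1))n$, and for each $j\ge2$ the core has $(e^{-c}c^j/j!+o(1))n$ vertices of degree $j$.
\end{enumerate}
\end{prop}

The sharpness in (ii) holds because a sum of $k$ independent copies of a random variable with support $\{1,2,\dots\}$ and mean $x$ takes any prescribed value $xk+o(k)$ with probability $e^{-o(k)}$.

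\begin{lem}\label{conj}
The function $\vartheta$ is strictly increasing on $[1,2\mu]$, and
\begin{equation}\label{ident}
1-\mu+2\vartheta(\lambda)=(1-\beta(\lambda))(1-\lambda_*/2).
\end{equation}
For $\lambda>1$ and $c=\lambda-\lambda_*$ we have
\begin{equation}\label{hyp}
\frac c2\coth\frac c2=\frac{\lambda+\lambda_*}{2},\qquad
\lambda_*e^{-\lambda_*}\,\frac{2\sinh(c/2)}{c}=e^{-(\lambda+\lambda_*)/2}.
\end{equation}
\end{lem}

\begin{proof}
Identity \eqref{ident} follows from $2\mu=\beta\lambda+\lambda_*$, and \eqref{hyp} follows from $e^c=\lambda/\lambda_*$. The last relation says that $\lambda$ and $\lambda_*$ have logarithmic mean one, so $\lambda\lambda_*<1$. The derivative of $(2-\lambda_*)/\lambda$ has the sign of $\lambda\lambda_*-1-(1-\lambda_*)^2$, which is negative. Hence both factors of $4\vartheta=(2\mu-\lambda_*)\big(1-(2-\lambda_*)/\lambda\big)$ are increasing, and they are non-negative at $\lambda=1$.
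\end{proof}

By \eqref{ident} and Proposition~\ref{known}(v), whp
\begin{equation}\label{rank}
G(n,m)\text{ has cycle rank }2\theta^*(m/n)\,n+o(n/\log n).
\end{equation}

\section{Embeddings with many faces}\label{faces}

\subsection{An upper bound}

\begin{lem}\label{upper}
Consider the configuration model for arbitrary positive degrees with sum $N=\Theta(n)$. Let $R=\prod_v(d_v-1)!$ and let $f=O(n/\log n)$ be a non-negative integer. Then
\[
\Prob(\phi-\kappa\ge f)\le R\,n^{-f}e^{o(n)},
\]
uniformly in the degrees.
\end{lem}

\begin{proof}
Fix $\sigma$, and suppose that $\sigma\alpha$ has at least $\kappa+f$ cycles. Then the dual multigraph contains a forest with $f$ edges. Let $\alpha'$ be obtained from $\alpha$ by turning the corresponding $2f$ half-edges into fixed points. Restoring the $f$ edges in any order splits a cycle at every step. So they are pairwise non-crossing chords of the cycles of $\sigma\alpha'$.

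Read each cycle of $\sigma\alpha'$ from its smallest element. Then $\alpha$ is determined by $\alpha'$ together with the information which fixed points open a chord and which close one. The probability of our supposition is therefore at most
\[
\binom{N}{2f}4^f\,\frac{(N-2f-1)!!}{(N-1)!!}=n^{-f}e^{o(n)}.
\]
Now sum over the $R$ rotation systems.
\end{proof}

\subsection{Cheap paths}

Let $H$ be sparse and fix an integer $\Delta\ge3$. A \emph{cell} is a non-empty set $\Sigma$ of rotation systems of $H$ defined by prescribing some of the values $\sigma(x)$, including all values at vertices of degree greater than $\Delta$. For uniformly random $\sigma\in\Sigma$ put
\[
P(x,y)=\Prob\big(\sigma\alpha(x)=y\big).
\]
This matrix is doubly stochastic. We call $y$ a \emph{successor} of $x$, and $x$ a \emph{predecessor} of $y$, if $P(x,y)>0$. Since all degrees are at least two, $\alpha(x)$ is never a successor of $x$.

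If the prescribed values arrange the half-edges at a vertex into $k\ge2$ chains, then the end of a chain is followed by the start of each other chain with probability $1/(k-1)$. Hence every dart has at most $\Delta$ successors and at most $\Delta$ predecessors, and all successors $y$ of $x$ have the same value $P(x,y)=e^{-c(x)}\ge1/\Delta$.

A \emph{walk} is a sequence $x_0,\dots,x_t$ in which each dart is a successor of the previous one. Its \emph{cost} is $\sum_{j<t}c(x_j)$. It is a \emph{path} if the heads of its darts are distinct. The rotations at different vertices are independent. Therefore the rotation systems in $\Sigma$ for which a given path $w$ is a segment of a face form a cell of size
\begin{equation}\label{size}
e^{-\cost(w)}|\Sigma|.
\end{equation}

\begin{prop}\label{cheap}
Let $\eps>0$ and $b=b(n)=o(n)$. There is $\rho>0$ such that the following holds for large $n$. For every cell $\Sigma$ with $\log|\Sigma|\ge\eps n$ and every set $B$ of at most $b$ darts, at least $\rho N^2$ ordered pairs of darts are joined by a path that avoids $B$ and has cost in $(0,(1+\eps)\log N]$.
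\end{prop}

\begin{proof}
Otherwise there are, along a subsequence, choices of $\Sigma$ and $B$ with only $o(N^2)$ such pairs. We shall find $\Omega(N^2)$ pairs along a further subsequence.

Put $u(x)=c(x)/\log\Delta\in[0,1]$. At least $\eps n/\log\Delta!$ vertices have more than one possible rotation, and each of them is the head of a dart with $c(x)\ge\log2$. So the average of $u$ over all darts is at least a constant $\omega\in(0,1]$. Let $\eta=\omega^2/1000$. For a set $A$ of darts, let $\avg_A$ denote the average over $A$, and let
\[
\partial A=\sum_{x\in A,\,y\notin A}P(x,y).
\]
Then $\partial A=\partial(A^c)$ and $\partial(A\cap A')\le\partial A+\partial A'$. We first find an almost invariant set that cannot be split further.

\begin{claim}\label{c1}
Along a subsequence there are sets $W$ of darts and a constant $\delta>0$ such that $|W|=\Omega(n)$, $\partial W=o(n)$, $\avg_Wu\ge\omega$, and every $A\subseteq W$ with $2\eta\le|A|/|W|\le1-2\eta$ has $\partial A>\delta N$.
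\end{claim}

Call a sequence of sets $W$, defined along some subsequence, \emph{admissible} if $\partial W=o(n)$, $\avg_Wu\ge\omega$, and $|W|/N$ has a positive limit, its \emph{density}. The set of all darts is admissible.

For admissible $W$, let $H'$ be the subgraph formed by the edges of the darts in $W$. A vertex of degree one in $H'$ yields a dart of $W$ with no successor or no predecessor in $W$, so there are at most $2\partial W$ such vertices. At least $\omega|W|$ darts of $W$ have two or more successors. All but $\Delta\partial W$ of them have all their successors in $W$, and the head of such a dart has degree between $3$ and $\Delta$ in $H'$. Hence
\[
|E(H')|-|V(H')|\ge\frac{\omega|W|}{2\Delta}-o(n),\qquad|V(H')|\le2|W|.
\]
By (S1) with $\zeta=\omega/(5\Delta)$, the infimum $w_0$ of all admissible densities is positive.

Choose an admissible $W$ of density at most $(1+\eta)w_0$. If there were no suitable $\delta$, a further subsequence would carry sets $A\subseteq W$ with $\partial A=o(n)$ and $2\eta\le|A|/|W|\le1-2\eta$. After passing to a subsequence once more, $A$ or $W\setminus A$ would be admissible with density at most $(1-2\eta)(1+\eta)w_0<w_0$. This proves Claim~\ref{c1}.

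\medskip
Let $K$ be a large constant, depending on $\delta,\omega$ and $\eps$.

\begin{claim}\label{c2}
Let $v$ be any function from the darts to $[0,1]$, let $i\in\{0,K\}$, and put $f=\frac1K\sum_{j=i}^{i+K-1}P^jv$. For large $n$, independently of $v$, we have $\avg_W|f-\avg_Wv|\le5\eta$.
\end{claim}

We have $|f-Pf|\le1/K$, and so
\[
\sum_{x,y}P(x,y)(f(x)-f(y))^2=2\sum_xf(x)\big(f(x)-Pf(x)\big)\le\frac{2N}{K}.
\]
By Cauchy--Schwarz, $\int_0^1\partial\{f>t\}\,\mathrm dt\le N\sqrt{2/K}$. As $K$ is large, $\partial(W\cap\{f>t\})\le\delta N$ for all $t$ outside a set of measure $\eta$. Let $a_t=|W\cap\{f>t\}|/|W|$. By Claim~\ref{c1}, the average of $|f(x)-f(y)|$ over $x,y\in W$ is
\[
2\int_0^1a_t(1-a_t)\,\mathrm dt\le4\eta+\eta/2 .
\]
Applying $P$ to a $[0,1]$-valued function changes its sum over $W$ by at most $\partial W$. Hence $\avg_Wf=\avg_Wv+o(1)$, and Claim~\ref{c2} follows.

\medskip
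Define the \emph{weight} of a walk $w$ to be $\exp(-\cost(w)/(1+\eps))$.

\begin{claim}\label{c3}
There is $W'\subseteq W$ with $|W'|\ge|W|/2$ such that every $x\in W'$ has the following properties. No walk of at most $2K$ steps from $x$ meets $B$. The vertices within distance $2K$ of the head of $x$ induce a tree. For some $\ell(x)\in[K,2K)$, the walks of $\ell(x)$ steps from $x$ to $W'$ have total weight at least $8$.
\end{claim}

Let $A_0$ be the set of darts $x\in W$ that violate one of the first two properties or satisfy $\frac1K\sum_{j<K}P^ju(x)<\omega/2$. By (S2), the bound on the number of predecessors, and Claim~\ref{c2},
\[
|A_0|\le o(n)+10\eta|W|/\omega\le\omega|W|/16 .
\]
Start with $A=A_0$. As long as some $x\in W\setminus A$ satisfies
\begin{equation}\label{prune}
\frac1K\sum_{j=K}^{2K-1}P^j\mathbf 1_{A\cup W^c}(x)>\frac\omega4,
\end{equation}
add it to $A$. Inequality \eqref{prune} remains true as $A$ grows. Suppose that $|A|$ reaches $\lceil\omega|W|/8\rceil$. For $v=\mathbf 1_{A\cup W^c}$, the darts of $A\setminus A_0$ then give
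\[
\avg_W|f-\avg_Wv|\ge\frac{\omega}{16}\cdot\frac{\omega}{8}-o(1)>5\eta,
\]
contrary to Claim~\ref{c2}. So the process stops earlier. Let $W'=W\setminus A$.

For $x\in W'$, let $(X_j)$ be the Markov chain with matrix $P$ started at $x$. Since \eqref{prune} fails, there is $\ell\in[K,2K)$ with $\Prob(X_\ell\notin W')\le\omega/4$. Since $x\notin A_0$, the expectation of $\frac1K\sum_{j<K}u(X_j)$ on the event $X_\ell\in W'$ is at least $\omega/4$. Summing over the walks $w$ of $\ell$ steps from $x$ to $W'$, and using $e^y\ge y$, we obtain
\[
\sum_we^{-\cost(w)/(1+\eps)}\ge\frac{\eps}{1+\eps}\sum_we^{-\cost(w)}\cost(w)\ge\frac{\eps}{1+\eps}\cdot\frac{\omega K\log\Delta}{4}\ge8 .
\]
This proves Claim~\ref{c3}. We call these walks the \emph{extensions} of $x$. They all have positive cost, because a walk of cost zero is the only walk of its length from its first dart.

\begin{claim}\label{c4}
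Every $x_0\in W'$ is joined to $\Omega(n)$ darts by paths that avoid $B$ and have cost in $(0,(1+\eps)\log N]$, uniformly in $x_0$.
\end{claim}

We grow a subtree of $H$, starting from the edge of $x_0$. Some of its darts are called \emph{nodes}; at first $x_0$ is the only node. The weight of a node is the weight of the path from $x_0$ to it in the tree.

In each step we process an unprocessed node $x$ of largest weight. If some extension of $x$, after leaving the head of $x$, meets a vertex of the tree, we call $x$ \emph{blocked} and do nothing. Otherwise we add all extensions of $x$ to the tree and declare their last darts to be nodes. By Claim~\ref{c3} we keep a tree, the heads of unprocessed and blocked nodes are leaves, and $x_0$ is not blocked. The weights $1=w_1\ge w_2\ge\cdots$ of the processed nodes do not increase.

Let $b_t$ be the number of blocked nodes after $t$ steps. For each of them, follow one offending extension up to its first return to the current tree. The union of these pieces with the tree has at most $2t\Delta^{2K}$ vertices. If we contract the tree in this union, we get one vertex of degree at least $b_t$, and all other vertices have degree at least two. So the union has at least $b_t/2-1$ more edges than vertices. By (S1) with $\zeta=\Delta^{-2K}/16$, there is a constant $\xi'>0$ such that
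\[
b_t\le2+t/4\qquad\text{for all }t\le\xi'n .
\]

Let $S_t=w_1+\dots+w_t$. By partial summation, the blocked nodes have total weight at most $2+S_t/4$. The other processed nodes thus have total weight at least $\max\{1,3S_t/4-2\}\ge S_t/4$. By Claim~\ref{c3} they have created nodes of total weight at least $2S_t$. Hence the unprocessed nodes have total weight at least $S_t\ge1$, and one of them has weight at least $1/N$.

So the process runs for $\lfloor\xi'n\rfloor$ steps, and every processed node is reached at cost at most $(1+\eps)\log N$. This proves Claim~\ref{c4}. As $|W'|=\Omega(n)$, the proposition follows.
\end{proof}

\subsection{From paths to faces}

Let $B_0$ be a set of darts and let $a_1,b_1,\dots,a_t,b_t$ be darts. A rotation system \emph{links} the index $i$ if one of its faces has a segment from $a_i$ to $b_i\ne a_i$ that contains no dart of $B_0$ and no $a_j$ or $b_j$ with $j\neq i$. The segments of different linked indices are disjoint, since otherwise one would contain the first dart of the other.

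\begin{prop}\label{link}
Let $H$ be sparse, let $\Sigma_0$ be a cell, and let $|B_0|=o(n)$. Let $t=o(n)$ satisfy $t\log n/n\to\infty$, and let $a_1,b_1,\dots,a_t,b_t$ be independent uniformly random darts. Then whp some $\sigma\in\Sigma_0$ links at least $(\log|\Sigma_0|-o(n))/\log n$ indices.
\end{prop}

\begin{proof}
Fix $\eps>0$, and put $r=(1+2\eps)\log N$ and $f=(\log|\Sigma_0|-\eps n)/r$. We may assume $f>0$. Note that $\log|\Sigma_0|=O(n)$.

For $I\subseteq J\subseteq[t]$, an \emph{$(I,J)$-family} is a family $\mathcal W=(w_i)_{i\in I'}$ with $I'\subseteq I$ and $|I'|\le\lceil f\rceil$ such that
\begin{itemize}
\item $w_i$ is a sequence of at least two distinct darts from $a_i$ to $b_i$ that avoids $B_0$ and all $a_j,b_j$ with $j\in J\setminus\{i\}$;
\item the set $\Sigma(\mathcal W)$ of all $\sigma\in\Sigma_0$ for which every $w_i$ is a segment of a face is non-empty, and hence a cell.
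\end{itemize}
Let $V(I,J)$ be the maximum of $r|\mathcal W|+\log|\Sigma(\mathcal W)|$ over all $(I,J)$-families. Put
\[
V_i=V([i],[t]),\qquad V_i^-=V([i-1],[t]\setminus\{i\}).
\]
The function $V$ increases with $I$ and decreases with $J$. Hence
\begin{equation}\label{mono}
\log|\Sigma_0|=V_0\le V_1\le\dots\le V_t\le V_0+r\lceil f\rceil,\qquad V_i^-\ge V_{i-1}.
\end{equation}

Let $\mathcal W_i$ be a family attaining $V_i^-$, chosen by a rule that does not involve $a_i,b_i$. Let $E_i$ be the event $|\mathcal W_i|<f$. On $E_i$, the inequality $V_i^-\ge\log|\Sigma_0|$ gives $\log|\Sigma(\mathcal W_i)|\ge\eps n$. Apply Proposition~\ref{cheap} to this cell and to $B=B_0\cup\{a_j,b_j:j\ne i\}$. Both are independent of $(a_i,b_i)$. So with conditional probability at least $\rho$ there is a path $w$ from $a_i$ to $b_i$ that avoids $B$ and has cost in $(0,(1+\eps)\log N]$.

This path is disjoint from every $w_j\in\mathcal W_i$. Indeed, the ends of $w_j$ lie in $B$, and each inner dart of $w_j$ has a unique successor and a unique predecessor. If $w$ met $w_j$, it would lie in the interior of $w_j$ and have cost zero.

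Consequently $\mathcal W_i$ together with $w$ is an $([i],[t])$-family, and \eqref{size} gives $V_i\ge V_i^-+\eps\log N$. By \eqref{mono},
\[
\rho\eps\log N\sum_{i=1}^t\Prob(E_i)\le\E(V_t-V_0)=O(n).
\]
So $\Prob(E_i)=o(1)$ for some $i$. Outside $E_i$, every $\sigma\in\Sigma(\mathcal W_i)$ links at least $f-2$ indices, because $a_i$ and $b_i$ lie on at most two members of $\mathcal W_i$. As $\eps$ was arbitrary, the proposition follows.
\end{proof}

\subsection{Proof of Theorem~\ref{main1}}

We may take $G$ to be the configuration model. Let $R=\prod_v(d_v-1)!$, so that $\log R=O(n)$. By \eqref{euler} and Lemma~\ref{sparse}, we have to show that whp $\phi(G)=(\log R+o(n))/\log n$. The upper bound follows from Lemma~\ref{upper}.

For the lower bound fix $\eps>0$. We may assume $\log R\ge2\eps n$. By \eqref{tails} there is $\Delta$ such that the vertices of degree greater than $\Delta$ contribute at most $\eps n$ to $\log R$. Then some $d\in[3,\Delta]$ is the degree of $\Omega(n)$ vertices. Put $t_0=\lfloor n(\log n)^{-3/4}\rfloor$, so that $t_0^2/n=o(n/\log n)$. For a fixed $\sigma$, changing $O(1)$ edges changes the number of faces by $O(1)$. We may therefore ignore modifications that affect $O(t_0^2/n)$ edges in expectation.

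\emph{Step 1: creating vertices of degree at least four.} Expose $t_0$ uniformly random edges of $G$. In expectation $O(t_0^2/n)$ of them are loops or share a vertex with another exposed edge. Let $M$ be the set of the other exposed edges. Whp the number $t$ of edges of $M$ with both ends of degree $d$ is $\Theta(t_0)$. A uniform matching can be made to contain a given pair, and to be uniform subject to this, by switching two edges. So we may replace $G$ by the configuration model conditioned only on containing $M$.

Fix arbitrary rotations at the ends of the edges of $M$ and at all vertices of degree greater than $\Delta$. Contract the edges of $M$. The new vertices inherit rotations, and the number of faces does not change. The result $G'$ is again a configuration model satisfying \eqref{tails}, and $t$ of its new vertices, say $z_1,\dots,z_t$, have degree $2d-2\ge4$. At $z_i$ choose four consecutive half-edges $q_i',q_i,p_i',p_i$, so that
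\[
\sigma(q_i')=q_i,\qquad\sigma(q_i)=p_i',\qquad\sigma(p_i')=p_i .
\]

\emph{Step 2: removing the chosen half-edges.} Let $H$ be the configuration model on the remaining half-edges, with involution $\alpha$. In $H$ each $z_i$ is absent or has degree at least two. By Lemma~\ref{sparse}, $H$ is whp sparse. Let $\Sigma_0$ be the cell defined by the rotations fixed above, with the induced cyclic orders at the $z_i$. Then $\log|\Sigma_0|\ge\log R-\eps n-o(n)$. Let $B_0$ be the set of remaining half-edges at the $z_i$.

A uniform matching on $2j$ half-edges is extended to a uniform matching with two more half-edges $p,p'$ as follows. With probability $1/(2j+1)$ match $p$ with $p'$. Otherwise choose a uniformly random old half-edge $a$ and \emph{splice} at $a$, that is, replace the edge $\{a,a'\}$ containing $a$ by $\{a,p\}$ and $\{p',a'\}$.

We obtain $G'$ from $H$ by doing this for the pairs $(p_i,p_i')$ and $(q_i,q_i')$. Couple the choices with independent uniform darts $a_i$ and $b_i$ of $H$, respectively. Apart from $O(t^2/n)$ steps in expectation, each step splices at the intended dart, on an edge of $H$ that no other step affects. Each exceptional step interferes with $O(1)$ of the disjoint segments considered below, so we may disregard these steps.

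\emph{Step 3: counting faces.} By Proposition~\ref{link}, whp some $\sigma\in\Sigma_0$ links at least $(\log R-2\eps n)/\log n$ indices. Extend $\sigma$ to $G'$ by the fixed rotations at the $z_i$. The faces of $G'$ contain the sequences
\[
\alpha(a_j),\ p_j,\ \sigma(a_j)\qquad\text{and}\qquad\alpha(b_j),\ q_j,\ \sigma(b_j).
\]
So a linking segment that passes through $\alpha(a_j)$ or $\alpha(b_j)$ merely gains one dart. The faces of $G'$ also contain the sequences $b_i,\ p_i',\ \sigma\alpha(a_i)$. Hence a linking segment from $a_i$ to $b_i$, with $a_i$ replaced by $p_i'$, closes up to a face of $G'$. This face contains no $p_j'$ with $j\ne i$, so different linked indices give different faces. Thus whp $\phi(G)\ge(\log R-3\eps n)/\log n$. \qed

\subsection{Proof of Corollary~\ref{main2}}

(i) By Theorem~\ref{main1}, a random cubic graph with $2n$ vertices whp has genus $n/2-(1+o(1))n/\log_2n$. This settles the case $t<1$. Let $t\ge1$. By \eqref{euler}, genus at most $g$ implies $\phi-\kappa\ge n-2g$, and Lemma~\ref{upper} with $R=4^n$ gives the upper bound.

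For the lower bound let $j=\lceil(2t-2+\eps)n/\log_2n\rceil$. Take the disjoint union of a prism with $2j$ vertices and a cubic graph with $2n-2j$ vertices. By Theorem~\ref{main1}, almost all of these graphs have genus at most $g$. There are $n^{2j}e^{o(n)}$ choices for the prism, and removing $2j$ vertices divides the number of cubic graphs by $n^{3j}e^{o(n)}$. So we obtain a proportion $n^{-j}e^{o(n)}$, and we let $\eps\to0$.

(ii) Given its vertex set and its degrees, the core of $G(n,m)$ is uniformly distributed. We have $\E\sum_ve^{\deg v}=O(n)$, so Theorem~\ref{main1} applies to the core. The statement follows from Proposition~\ref{known}(v), Lemma~\ref{sparse} and \eqref{rank}. \qed

\section{The largest component}\label{giant}

\subsection{Double counting}

The first two lemmas hold uniformly in $g$.

\begin{lem}\label{cyclic}
The expected number of components of $S_g(n,m)$ that contain a cycle is $O(n^{2/3})$.
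\end{lem}

\begin{proof}
At most $n^{2/3}$ components have more than $n^{1/3}$ vertices. Given a smaller component with a cycle, delete an edge of a cycle and join the component to one of at least $n/2$ outside vertices. The result lies in $\cS_g(n,m)$. To reverse this we choose a bridge, one of its sides with at most $n^{1/3}$ vertices, and a pair of vertices on that side. There are $O(n^{5/3})$ such choices.
\end{proof}

\begin{lem}\label{unique}
Let $m\ge n/2$, and let $V_K$ be the number of vertices of $S_g(n,m)$ in components of order at least $K\ge2$. Then $\E|V_K-L|\le K+O\big(n(\log K)^{-1/4}\big)$.
\end{lem}

\begin{proof}
Call a bridge \emph{balanced} if both of its sides have at least $K$ vertices. Let $b$ be the number of balanced bridges of $S_g(n,m+1)$, with $b=0$ if that class is empty. Let $Q$ be the number of pairs of vertices of $S_g(n,m)$ in different components of order at least $K$. Joining such a pair creates a balanced bridge, so
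\[
|\cS_g(n,m)|\,\E Q=|\cS_g(n,m+1)|\,\E b .
\]
Deleting edges shows that $(m+1)|\cS_g(n,m+1)|\le\binom n2|\cS_g(n,m)|$. Thus $\E Q\le n\,\E b$. If $V_K=0$, then $L<K$, and otherwise $(V_K-L)^2\le2Q$. It remains to show that $\E b=O(n/\sqrt{\log K})$.

Two bridges of one component cut it into three parts, one of which is the \emph{middle} part. Let $Z$ be the sum, over all such pairs of bridges, of the reciprocal order of the middle part. Three parts of orders $x,y,z$ can be joined in $xyz(x+y+z)$ ways, all of the same genus, and the first part is the middle one in $x^2yz$ of them. So the mean reciprocal order of the middle part is $3/(x+y+z)$. A component of order $j$ has fewer than $j^2/2$ pairs of bridges. Hence $\E Z\le3n/2$.

Now contract all edges except the balanced bridges. The resulting forest has at most $n/K$ leaves, so it decomposes into at most $2n/K$ paths whose inner vertices have degree two. For $1\le j\le\sqrt K$, consider the pairs of edges that lie on one path with exactly $j$ vertices between them. There are at least $b'=\max\{b-2n/\sqrt K,0\}$ such pairs, and their middle parts have total order at most $jn$. By Cauchy--Schwarz,
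\[
Z\ge\sum_{j\le\sqrt K}\frac{b'^2}{jn}\ge\frac{b'^2\log K}{2n}.
\]
So $\E b'^2\le3n^2/\log K$, as required.
\end{proof}

\subsection{The number of components}

\begin{lem}\label{crude}
Let $m/n\to\mu$ and $g/n\to\theta<\infty$.
\begin{enumerate}
\item Uniformly in $k$, at most $n^{n+2g-k+o(n)}$ graphs in $\cS_g(n,m)$ have $k$ components.
\item If $1+2\theta\le\mu<3+6\theta$, then $|\cS_g(n,m)|\ge n^{n+2g-o(n)}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For fixed $K$, all but $n/K$ components have fewer than $K$ vertices, and these fall into boundedly many isomorphism classes. So a graph with $k$ components has at least $n^{k-o(n)}$ automorphisms. Now apply Proposition~\ref{known}(iv).

(ii) Suppose first that $\theta>0$. Fix an integer $r\ge3$ with $r-2>8\theta$ and a large integer $\ell$. Let $n_0$ be the largest even integer with $(r-2)n_0/2+1\le2g$. A \emph{base} consists of a connected $r$-regular graph of girth greater than $4\ell$ on $[n_0]$ and a path through the other vertices. A positive proportion of $r$-regular graphs qualifies \cite{Bol}. So there are $n^{n+2g-o(n)}$ bases, each with $n+2g-o(n)$ edges.

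Any rotation system embeds the regular part with genus at most $g$. Cut each face into segments with between $\ell$ and $2\ell$ edges. For a segment with vertices $v_0,\dots,v_j$, draw the chords $v_0v_2,\dots,v_0v_j$ inside the face. The graph stays simple, because the girth is large and, as $r\ge3$, no path with two edges is facial in both directions. Extend the path on the other vertices to a planar triangulation. We obtain a supergraph of the base with genus at most $g$ and $3n+6g-O(n/\ell)\ge m$ edges.

Keep $m$ of these edges, among them all but $o(n)$ edges of the base. Each resulting graph arises from at most $2^mn^{o(n)}$ bases, which proves (ii). For $\theta=0$ take $n_0=0$.
\end{proof}

\begin{lem}\label{excess}
Let $m/n\to\mu>1/2$ and $\max\{0,\frac{\mu-1}2\}\le\theta\le\theta^*(\mu)$, and define $\lambda,\beta,\Psi$ as in Theorem~\ref{main3}. Let $k/n\to\chi=1-\mu+2\theta$ and $n_1/n\to b$.
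\begin{enumerate}
\item Consider the graphs on $[n]$ with $m$ edges, $k$ tree components, and at most $n^{3/4}$ other components of total order $n_1$. Their number is at most $n^me^{\Psi(\theta)n+o(n)}$. Here $\Psi(\theta)$ can be replaced by a smaller constant unless $b=\beta$, or $\theta=0$ and $b\le\beta$.
\item If $b=\beta$, $\chi>0$ and $m-n+k\ge-1$, then $n^me^{\Psi(\theta)n+o(n)}$ graphs on $[n]$ with $m$ edges consist of $k$ trees and one connected graph of order $n_1$.
\item $\Psi$ is strictly increasing on the above range of $\theta$.
\end{enumerate}
\end{lem}

\begin{proof}
The part on $n_1$ vertices has $n_1+\ell$ edges, where $\ell=m-n+k=2\theta n+o(n)$. It can be made connected by adding at most $n^{3/4}$ edges, which affects the count by a factor $e^{o(n)}$. For $b>0$, Proposition~\ref{known}(i),(ii) and Stirling's formula therefore bound the number in (i) by $n^me^{En+o(n)}$, where
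\[
E=b-1+\chi\log\frac{eU(z)}{\chi}-(1-b)\log z+b\log\frac{2\sinh(c/2)}{c}+2\theta\log\frac bc
\]
and $c>0$ and $z\in(0,1/e]$ are arbitrary. For $b=0$ there are at most $(2n_1)^{n_1+\ell}$ choices for the part on $n_1$ vertices, which gives the same bound, with $E=-\infty$ if $\theta>0$.

Let $\theta>0$, and choose $c=\lambda-\lambda_*$ and $z=\lambda_*e^{-\lambda_*}$. By \eqref{hyp}, the terms of $E$ that are linear in $b$ have coefficient $1-(\lambda+\lambda_*)/2=-2\theta/\beta$. Together with \eqref{ident} this yields
\[
E=\Psi(\theta)-2\theta\Big(\frac b\beta-1-\log\frac b\beta\Big),
\]
and (i) follows. For $\theta=0$ let $c\to0$. Then $E=\Psi(0)$ at $z=1/e$, and the left derivative of $E$ with respect to $\log z$ at this point is $2\chi-(1-b)=b-\beta$. This gives (i) again.

For $b=\beta$, the values of $c$ and $z$ just chosen are those for which Proposition~\ref{known}(i),(ii) are sharp, by \eqref{hyp} and \eqref{ident}. This proves (ii).

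Finally, $\Psi$ is continuous. In the interior of the range, the partial derivatives of $E$ in $b$, $c$ and $z$ vanish at the chosen point. Hence
\[
\Psi'(\theta)=2\log\frac{U(z)\beta}{\chi c}=2\log\frac{\lambda_*\beta}{(1-\beta)(\lambda-\lambda_*)}.
\]
This is positive, because $\lambda_*\beta-(1-\beta)(\lambda-\lambda_*)=2\mu-\lambda>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{main3}}

(i) By \eqref{rank}, $G(n,m)$ whp has genus at most $g$. So the two models have total variation distance $o(1)$.

(iii) We claim that whp
\begin{equation}\label{few}
\kappa(S_g(n,m))=o(n).
\end{equation}
For $\mu<3+6\theta$ this follows from Lemma~\ref{crude}. Otherwise it follows from the bound $m\le3n+6g-3\kappa$, which is obtained by applying Euler's formula to each component. Thus $V_K=n-o(n)$ whp for every fixed $K$, and Lemma~\ref{unique} completes the proof.

(ii) By \eqref{ident} we have $\beta<1$. Apply Lemma~\ref{excess}(ii) with $k=n-m+2g-1$. The graphs counted there have cycle rank $2g$, so
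\begin{equation}\label{lowerii}
|\cS_g(n,m)|\ge n^me^{\Psi(\theta)n+o(n)}.
\end{equation}
Let $k$ now be the number of tree components of $S_g(n,m)$ and $n_1$ the number of vertices outside them. By \eqref{lowerii} and Lemma~\ref{crude}(i), whp $k\le(\chi+o(1))n$, where $\chi=1-\mu+2\theta$. By Lemma~\ref{cyclic}, whp there are at most $n^{3/4}$ other components.

There are $O(n^2)$ possible pairs $(k,n_1)$. Apply Lemma~\ref{excess}(i),(iii) along subsequences on which $k/n$ and $n_1/n$ converge. This shows that equality holds in \eqref{lowerii} and that whp $k=(\chi+o(1))n$. It also shows that whp $n_1=(\beta+o(1))n$ if $\theta>0$, and $n_1\le(\beta+o(1))n$ if $\theta=0$. In both cases \eqref{ident} gives
\[
\min\{n-n_1,2k\}=(1-\beta+o(1))n .
\]
Given their number and their vertex set, the tree components form a uniformly random forest. By Proposition~\ref{known}(iii), the proportion of vertices in components of order less than $K$ therefore tends to $1-\beta$ in probability, as $n\to\infty$ and then $K\to\infty$. Lemma~\ref{unique} now gives $L/n\to\beta$. \qed

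\section{The second phase transition}\label{window}

\subsection{Degree distributions of the core}

Let $\mu>1$. Both factors on the left of \eqref{zeq} increase from zero, the second one to infinity. So $z$ is well defined and continuous in $s$ and $\mu$, and it is smaller than the radius of convergence of $F_s$. Complete $p_0$ to a probability vector $p^{(s)}=(p_0,p_2,p_3,\dots)$ by
\[
p_j=(1-p_0)\frac{((j-1)!)^sz^j}{j!\,F_s(z)},\qquad j\ge2 .
\]
This vector has exponential tails, and $\sum_{j\ge2}(j-2)p_j=2\mu-2$ by \eqref{zeq}. For any probability vector $p$ with these two properties put $\nu=1-p_0$ and
\[
h(p)=\sum_{j\ge2}p_j\log(j-1)!,\qquad
S(p)=-\sum_jp_j\log(j!\,p_j)+(\nu+\mu-1)\log\frac{2(\nu+\mu-1)}{e}.
\]
For $\nu\in[0,1]$ let
\[
\Phi_s(\nu)=-\nu\log\nu-(1-\nu)\log(1-\nu)+\nu\log F_s(z)+(\nu+\mu-1)\log\frac{2(\nu+\mu-1)}{ez^2}.
\]
Write $h_s=h(p^{(s)})$ and $I(\tau)=\min_{0\le s\le1}(\Lambda(s)-s\tau)$.

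\begin{lem}\label{rate}
\begin{enumerate}
\item $\Phi_s$ is strictly concave and attains its maximum $\Lambda(s)$ at $\nu=1-p_0^{(s)}$. Moreover, $S(p^{(s)})=\Lambda(s)-sh_s$.
\item The function $s\mapsto h_s$ is continuous and strictly increasing, with $h_0=\tau_0$.
\item The minimum in $I(\tau)$ is attained at $s=0$ if $\tau\le h_0$, at $s=1$ if $\tau\ge h_1$, and at the solution of $h_s=\tau$ otherwise. The function $I$ is constant on $(-\infty,\tau_0]$ and decreases strictly to $-\infty$ on $[\tau_0,\infty)$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\Phi_s''=\frac1{\nu+\mu-1}-\frac1\nu-\frac1{1-\nu}<0$. At $\nu=1-p_0^{(s)}$, equation \eqref{zeq} reads $2(\nu+\mu-1)=\nu zF_s'(z)/F_s(z)$. Substituting this gives $\Phi_s'=0$ and $\Phi_s=\Lambda(s)$ at that point.

For general $p$, the difference $\Phi_s(\nu)-S(p)-sh(p)$ is $\nu$ times the relative entropy of $p$ with respect to $p^{(s)}$, both conditioned on $j\ge2$. Hence $S(p)+sh(p)\le\Lambda(s)$, with equality exactly for $p=p^{(s)}$. This proves (i).

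The vectors $p^{(s)}$ are distinct, so $\Lambda(s')>\Lambda(s)+(s'-s)h_s$ for all $s'\ne s$. This gives the monotonicity in (ii). Continuity follows from that of $z$, and (iii) follows from the same inequality. For $s=0$, equation \eqref{zeq} becomes $\frac z2\coth\frac z2=\mu$, and $p_j=z^j/(j!(e^z-1))$ for $j\ge2$. So $h_0=\tau_0$.
\end{proof}

In the next two lemmas $m/n$ tends to a limit in $(1,\infty)$, $s\in[0,1]$ is fixed, and all the quantities above are computed with $\mu=m/n$.

\begin{lem}\label{wupper}
Let $k=o(n)$ and let $f=O(n/\log n)$ be a non-negative integer. Consider the graphs on $[n]$ with $m$ edges and $k$ tree components whose core has $\nu n$ vertices and satisfies $\phi-\kappa\ge f$. Their number is at most
\[
n^m\binom nk\exp\big(n\Phi_s(\nu)+O(k+\log n)\big)\big(n^{-f}e^{o(n)}\big)^s .
\]
If $\nu$ is bounded away from $1$, there is $\delta>0$ such that the number of these graphs with fewer than $\delta n$ leaves is at most $e^{-\delta n}$ times this bound.
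\end{lem}

\begin{proof}
The core has $n_c=\nu n$ vertices and $m_c=n_c+m-n+k$ edges. There are $\binom{n}{n_c}$ choices for its vertex set. Apply Lemma~\ref{upper} to each degree sequence and use $\min\{1,y\}\le y^s$. The number of cores on a given vertex set is then at most $(n^{-f}e^{o(n)})^s$ times
\[
(2m_c-1)!!\,[x^{2m_c}]F_s(x)^{n_c}\le(2m_c-1)!!\,F_s(z)^{n_c}z^{-2m_c}.
\]
Choose a root in each tree component, in at most $\binom nk$ ways. The edges outside the core form a forest with $n_c+k$ given roots. Its Pr\"ufer code is a word of length $n-n_c-k$ over $[n]$. Stirling's formula now gives the bound.

Every non-root vertex that is missing from the code is a leaf. If $\nu$ is bounded away from $1$, then a random word misses $\Omega(n)$ non-root vertices in expectation. The second statement thus follows from the bounded differences inequality.
\end{proof}

\begin{lem}\label{wlower}
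Let $0\le k=O(n/\log n)$. At least
$n^m\binom nk\exp\big(nS(p^{(s)})-O(n/\log n)\big)$
graphs on $[n]$ with $m$ edges have genus
\[
\frac{m-n+k}{2}-(h_s+o(1))\frac{n}{2\log n}.
\]
\end{lem}

\begin{proof}
Write $p=p^{(s)}$. Put $n_j=\lfloor p_jn\rfloor$ for $j=2$ and $j\ge4$. Define $n_3$ and $n_0$ by
\[
\sum_{j\ge2}(j-2)n_j=2(m-n+k),\qquad n_0+\sum_{j\ge2}n_j=n-k .
\]
As $p$ has exponential tails, $n_j=p_jn+O(k+\log^2n)$ for $j=0,3$. Let $n_c=n-k-n_0$ and $m_c=n_c+m-n+k$.

Choose $k$ isolated vertices, a core with $n_j$ vertices of degree $j$ for each $j\ge2$, and a forest that attaches the other $n_0$ vertices to the core. The degrees of the core satisfy \eqref{tails}, so the number of choices has order
\[
\binom nk\frac{(n-k)!}{\prod_jn_j!}\cdot\frac{(2m_c-1)!!}{\prod_jj!^{\,n_j}}\cdot n_c(n-k)^{n_0-1}.
\]
By Stirling's formula this is as claimed. By Theorem~\ref{main1}, almost all of these graphs have the stated genus.
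\end{proof}

\subsection{Proof of Theorem~\ref{main4}}

Fix a small $\eps>0$, and let $s$ be the minimiser in $I(\tau)$.

\emph{Lower bound.} If $\tau<\tau_0$, then $s=0$. Lemma~\ref{wlower} with $k_1=\lfloor(\tau_0-\tau-\eps)n/\log n\rfloor$ yields graphs of genus at most $g$. Hence
\begin{equation}\label{fine}
|\cS_g(n,m)|\ge n^m\binom n{k_1}\exp\big(n\Lambda(0)-O(n/\log n)\big),
\end{equation}
where $\Lambda(0)$ is computed with $\mu=m/n$.

If $\tau\ge\tau_0$, put $t=\lceil(\tau-h_s+\eps)n/\log n\rceil$. Choose a path with $t$ vertices and extend it to a planar graph with $2t$ edges on these vertices. This produces $n^te^{o(n)}$ different graphs. On the other vertices take a graph with $m-2t$ edges from Lemma~\ref{wlower} with $k=0$. The union has genus at most $g$, so
\[
|\cS_g(n,m)|\ge n^m\exp\big(n\,(S(p^{(s)})-\tau+h_s-\eps)+o(n)\big).
\]
Since $h_s=\tau$ or $s=1$, we have $S(p^{(s)})-\tau+h_s=I(\tau)$. In both cases, therefore,
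\begin{equation}\label{wlow}
|\cS_g(n,m)|\ge n^me^{I(\tau)n+o(n)}.
\end{equation}

\emph{Upper bound.} By \eqref{few} we need only consider graphs with $k=o(n)$ tree components. By \eqref{euler}, the core of such a graph in $\cS_g(n,m)$ satisfies $\phi-\kappa\ge m-n+k-2g$. For fixed $x\ge0$, Lemmas~\ref{rate} and~\ref{wupper} show that the number of these graphs with $k\ge xn/\log n$ is at most
\begin{equation}\label{wup}
n^me^{I(\tau+x)n+o(n)}.
\end{equation}
Taking $x=0$ proves the enumeration formula.

\emph{Number of components.} Take $x=\max\{\tau_0-\tau,0\}+\eps$. Then $I(\tau+x)<I(\tau)$, so \eqref{wlow} and \eqref{wup} show that whp $k<xn/\log n$.

Suppose $\tau<\tau_0$, and apply Lemma~\ref{wupper} with $s=f=0$. The number of all graphs with $k\le k_1-\eps n/\log n$ is at most the right-hand side of \eqref{fine} times
\[
\exp\Big(-(\eps+o(1))\frac{n\log\log n}{\log n}+O\Big(\frac{n}{\log n}\Big)\Big)=o(1).
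\]
So whp $k>k_1-\eps n/\log n$. By Lemma~\ref{cyclic}, whp $\kappa=k+o(n/\log n)$. The formula for $\kappa$ follows.

\emph{Vertices outside the giant component.} By \eqref{wlow} and Lemmas~\ref{rate}(i) and~\ref{wupper}, whp the core has $(1-p_0^{(s)}+o(1))n$ vertices. By the second part of Lemma~\ref{wupper}, the number $\ell(G)$ of leaves is then whp at least $\delta n$ for a constant $\delta>0$.

Let $\mathcal G_j$ be the set of graphs in $\cS_g(n,m)$ with $j$ components. Given $G\in\mathcal G_j$, add an edge between two components, in at least $n(n-L(G))/2$ ways. Then isolate a leaf by deleting its edge, in at least $\ell(G)-2$ ways. The result lies in $\mathcal G_j$. To reverse this we choose an isolated vertex, its former neighbour, and a bridge, in at most $jn^2$ ways. Hence
\[
\sum_{G\in\mathcal G_j,\ \ell(G)\ge\delta n}\big(n-L(G)\big)=O\big(j\,|\mathcal G_j|\big),
\]
uniformly in $j$. By Markov's inequality, $(n-L)/\kappa$ is bounded in probability. \qed

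\end{document}
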